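# Removing the unphysical amplitudes from the coherent search for precessing compact binaries

Claude

*Autonomous unpublished manuscript*

## Abstract

The coherent search for precessing binaries of Harry and Fairhurst maximizes freely over ten amplitudes that depend on only four physical parameters. We impose the physical constraints exactly and derive bounds, valid at every threshold, on the false alarm and detection probabilities of the resulting signal-to-noise ratio (SNR). At a false alarm probability of $10^{-10}$ the threshold falls from 8.53 to at most 7.78 in a network equally sensitive to both polarizations, and to at most 8.01 in any network. Both values hold for every template, with all five harmonics retained. As the false alarm probability tends to zero, no statistic detects all orientations at a lower signal strength, up to a vanishing error in the squared SNR. We also show how to certify the global maximum over orientations.

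## 1. Introduction

Precessing templates recover signal power that aligned-spin templates miss, but they also fit noise more easily. In the physical template family (PTF) [1–3], the waveform is a combination of five components whose amplitudes encode the orientation of the source. For one detector, Pan *et al.* [2] gave an iterative method for keeping these amplitudes physical. It was expensive, and a free maximization was used in practice [3, 8].

Harry and Fairhurst [4] extended the free maximization to a network observing a known sky position. Their statistic has ten amplitudes. Modelling its square as $\chi^2$ with 12 degrees of freedom, they found a threshold of 8.53 at a false alarm probability (FAP) of $10^{-10}$, against 7.26 for the non-precessing coherent search [5]. They left the removal of the unphysical freedom as an open problem.

Later work has taken three routes.

- Harry *et al.* [6] maximize analytically over polarization and phase in one detector, and put the inclination into the template bank.
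- Searches using precession harmonics [7] limit the freedom by discarding the weaker harmonics [8, 9].
- Zhou *et al.* [10] keep all five harmonics and marginalize over their ratios by Monte Carlo integration.

To our knowledge, no guarantee on false alarms or detection has been derived for a statistic that enforces all the physical constraints.

In this paper we obtain such guarantees for the constrained coherent SNR, $\rho_{\rm phys}$. Let $\epsilon\le1$ be the ratio of the network's amplitude sensitivities to the two polarizations, and let $\gamma=(1+\epsilon^2)/2\epsilon$. For every template, in Gaussian noise,

$$
P(\rho_{\rm phys}>\rho)\le \max(\gamma,\gamma^2/2)\left(\sqrt{2\pi}\,\rho^3+2\rho^2+4\right)e^{-\rho^2/2}. \tag{1}
$$

At $\epsilon=1$ the leading constant cannot be reduced. A second bound covers every network, however small $\epsilon$ is. When a signal is present, $\rho_{\rm phys}^2$ is stochastically at least a noncentral $\chi^2$ variable with $3+1/\gamma$ degrees of freedom.

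Our tools come from the theory of tubes and random fields [11–14]. Bounding a tube's Jacobian through a trace follows Heintze and Karcher [15], and relating volumes to zeros of random polynomials follows Edelman and Kostlan [16]. Degree bounds on curvature appear in [17], and related inequalities for complex varieties in a Hermitian metric appear in [18]. Here the metric is generally not Hermitian, and the orbital phase adds a further dimension.

Section 2 describes the physical amplitudes. Section 3 derives the bounds on the SNR distribution, and section 4 compares sensitivities and proves optimality. Section 5 explains how to evaluate the statistic.

## 2. Physical Template Family Waveforms in a Network

### 2.1 Multi-detector analysis

Fix the masses, spins, sky position and arrival time. The signal in detector $X$ is [2, 4]

$$
h^X=\sum_{I=1}^5\left(F_+^XS_I+F_\times^XT_I\right)\left(Q_0^I\cos\varphi+Q_{\pi/2}^I\sin\varphi\right).
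$$

Here $\varphi$ is twice the initial orbital phase, and $Q^I_0$ and $Q^I_{\pi/2}$ are two quadratures of the same waveform. The real numbers $S_I$ and $T_I$ are the source-frame components of the two polarization tensors, divided by the distance.

Write $p=(S,T)\in\mathbb R^{10}$. Let $A$ and $B$ be the network matched-filter outputs for the two quadratures of the ten waveforms $(F_+Q^I,F_\times Q^I)$. In stationary Gaussian noise they are jointly Gaussian with zero mean and

$$
E[AA^T]=E[BB^T]=M,\qquad E[AB^T]=N=-N^T. \tag{2}
$$

The detectors may have different noise spectra.

Unless stated otherwise we assume that $M$ is nonsingular, and use coordinates in which it is the identity. Then $A$ is a standard normal vector and $|p|$ is the optimal SNR. The statistic of [4], normalized as in their table of thresholds, is

$$
\rho_{\rm coh}^2=\max_{|p|=1}\left[(p\cdot A)^2+(p\cdot B)^2\right].
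$$

### 2.2 The physical amplitudes

Identify $p$ with the complex tensor $S+iT$. The map $p\mapsto ip$ rotates the polarization angle by $\pi/4$, and it need not preserve $|p|$. Define

$$
\epsilon=\min_{p\ne0}\frac{|ip|}{|p|},\qquad \gamma=\frac{1+\epsilon^2}{2\epsilon}.
$$

If the noise spectra have the same shape, $\epsilon$ is the usual ratio $|F_\times|/|F_+|$ of noise-weighted responses in the dominant polarization frame. In general, $\epsilon^2$ is at least the smallest in-band eigenvalue ratio of the $2\times2$ matrix $\sum_XF^X_aF^X_b/S_h^X(f)$. It can therefore be bounded without reference to the template.

A physical $p$ is a multiple of $(\mathbf e_1+i\mathbf e_2)\otimes(\mathbf e_1+i\mathbf e_2)$, where $\mathbf e_1,\mathbf e_2$ are orthonormal and transverse to the line of sight. The vector $\mathbf e_1+i\mathbf e_2$ is null, so the physical amplitudes form the cone

$$
\mathcal C=\{c\,w(\zeta)\},\qquad w=\mathbf m\otimes\mathbf m,\qquad \mathbf m=\left(1-\zeta^2,\;i(1+\zeta^2),\;-2\zeta\right).
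$$

The number $c\in\mathbb C$ carries the distance and polarization angle. The number $\zeta$ is a stereographic coordinate for the line of sight, with $\zeta=\infty$ included as a limit. The five components of $w$ form a basis of the polynomials of degree at most four.

The unit vectors in $\mathcal C$ form a smooth compact 3-manifold $V=-V$. The likelihood maximized over physical parameters only gives

$$
\rho_{\rm phys}^2=\max_{p\in V}\left[(p\cdot A)^2+(p\cdot B)^2\right]\le\rho_{\rm coh}^2. \tag{3}
$$

We need the metric, curvature and volume of $V$.

**Metric.** At $p=cw(\zeta)$, a tangent vector to $\mathcal C$ has the form $\delta c\,w+\xi w'$, with $\xi=c\,\delta\zeta$. Consider the two real quadratic forms on $\mathbb C$

$$
c\mapsto|cw|^2,\qquad \xi\mapsto\min_{\delta c}|\delta c\,w+\xi w'|^2 .
$$

Call their eigenvalues $\lambda_1,\lambda_2$ and $\mu_1,\mu_2$. Multiplication by $i$ exchanges the principal axes of each form and preserves the plane $\mathbb Cw$. Each eigenvalue ratio therefore lies in $[\epsilon^2,\epsilon^{-2}]$, and

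$$
r_0=\frac{\lambda_1+\lambda_2}{2\sqrt{\lambda_1\lambda_2}},\qquad r_1=\frac{\mu_1+\mu_2}{2\sqrt{\mu_1\mu_2}}\qquad\text{satisfy}\qquad 1\le r_0,r_1\le\gamma. \tag{4}
$$

**Curvature.** The second differential of $cw(\zeta)$ is $2\,\delta c\,\delta\zeta\,w'+\xi^2w''/c$, and its first term is tangent to $\mathcal C$. Let $\nu$ be normal to $\mathcal C$. The component of the second fundamental form ${\rm II}$ along $\nu$ is then ${\rm Re}(\beta\xi^2)$, with $\beta$ linear in $\nu$.

Choose an orthonormal basis of $T_pV$ consisting of one vector in $\mathbb Cw$ and the two principal directions of the $\mu$ form. In this basis the shape operator is

$$
\Sigma_\nu=\begin{pmatrix}0&0&0\\0&b/\mu_1&b'\\0&b'&-b/\mu_2\end{pmatrix}, \tag{5}
$$

where $b$ and $b'$ are real and linear in $\nu$.

**Volume.** The volume element of $\mathcal C$ is $\sqrt{\lambda_1\lambda_2\mu_1\mu_2}\,|c|^2d^2c\,d^2\zeta$. Integrate $f(\zeta)e^{-|p|^2/2}$ over $\mathcal C$ in two ways, once radially and once over $c$. This gives

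$$
\int_Vf=\pi\int f\left(\lambda_1^{-1}+\lambda_2^{-1}\right)\sqrt{\mu_1\mu_2}\;d^2\zeta .
$$

For a standard normal vector $Z$, set

$$
a(\zeta)=w(\zeta)\cdot Z-i\,(iw(\zeta))\cdot Z. \tag{6}
$$

This is a random quartic polynomial, and ${\rm Re}(ca)=(cw)\cdot Z$. Its probability density at $a=0$ is $1/(2\pi\sqrt{\lambda_1\lambda_2})$, and $E[\,|a'|^2\mid a=0\,]=\mu_1+\mu_2$. By the Kac–Rice formula [13], the mean density of its zeros is

$$
\omega(\zeta)=\frac{\mu_1+\mu_2}{2\pi\sqrt{\lambda_1\lambda_2}}.
$$

A quartic has four zeros, so

$$
\int_Vf=2\pi^2\int f\,\frac{r_0}{r_1}\,\omega\,d^2\zeta,\qquad\int\omega\,d^2\zeta=4. \tag{7}
$$

In particular, when $\epsilon=1$ the volume of $V$ is $8\pi^2$ for every template.

## 3. Distribution of the Physical Coherent SNR

### 3.1 SNR distribution in Gaussian noise

Let $Y(A)=\max_{p\in V}p\cdot A$. This is a convex function, so for almost every $A$ the maximizer $p_*$ is unique and $\nabla Y=p_*$. With $A_\varphi=A\cos\varphi+B\sin\varphi$, we have $\rho_{\rm phys}=\max_\varphi Y(A_\varphi)$.

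**The phase.** The function $y(\varphi)=Y(A_\varphi)$ is Lipschitz and has period $\pi$. If $y(0)\le\rho$ and $\max y\ge\rho+\delta$, then $y$ crosses the interval $(\rho,\rho+\delta)$ twice, so

$$
\int_0^\pi|y'|\,\mathbf 1\{\rho<y<\rho+\delta\}\,d\varphi\ge2\delta .
$$

By (2), the pair $(A_\varphi,dA_\varphi/d\varphi)$ has the same law as $(A,B)$. Taking expectations gives

$$
P(\rho_{\rm phys}\ge\rho+\delta)\le P(Y>\rho)+\frac{\pi}{2\delta}E\big[\,|p_*\cdot B|\,\mathbf 1\{\rho<Y<\rho+\delta\}\big]. \tag{8}
$$

**The orientation.** At a maximizer, $A=tp+\nu$, where $t=Y(A)$, the vector $\nu$ is normal to $\mathcal C$, and $t-\Sigma_\nu$ is positive semidefinite. The map $(t,p,\nu)\mapsto tp+\nu$ has Jacobian $\det(t-\Sigma_\nu)$. Let $\mathcal J(\nu)$ equal this determinant where $t-\Sigma_\nu$ is positive semidefinite, and zero elsewhere. For any $G\ge0$, the change of variables formula gives

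$$
E\big[G(p_*,A)\mathbf 1\{Y\in I\}\big]\le\int_I\frac{e^{-t^2/2}}{4\pi^2}\,dt\int_VE_\nu\big[\mathcal J(\nu)\,G(p,tp+\nu)\big], \tag{9}
$$

where $\nu$ is standard normal in the six-dimensional normal space. This is an inequality because the right side also counts maxima that are only local.

Given $A$, the variable $p\cdot B$ is Gaussian with mean $(Np)\cdot A$ and variance $1-|Np|^2$. Since $p\cdot Np=0$, its mean at $A=tp+\nu$ is $(Np)\cdot\nu$. Within (9) we may therefore replace $p\cdot B$ by

$$
\Xi=(Np)\cdot\nu+\sqrt{1-|Np|^2}\,g,
$$

where $g$ is an independent standard normal variable. The variable $\Xi$ is centred and has variance at most one.

**The Jacobian.** From (5), $\mathcal J(\nu)\le t\max(D(b),0)$, where

$$
D(b)=(t-b/\mu_1)(t+b/\mu_2)=t^2-t\,{\rm tr}\,\Sigma_\nu-\frac{b^2}{\mu_1\mu_2}.
$$

If $D(b)$ and $D(-b)$ are both positive, their mean is at most $t^2$. Otherwise at most one of them contributes. That one is at most $t^2+t|{\rm tr}\,\Sigma_\nu|$, and by the inequality of arithmetic and geometric means it is also at most $t^2r_1^2$. We obtain two bounds:

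$$
\tfrac12[\mathcal J(\nu)+\mathcal J(-\nu)]\le t^3\max(1,r_1^2/2), \tag{10}
$$

$$
\tfrac12[\mathcal J(\nu)+\mathcal J(-\nu)]\le t^3+\tfrac12t^2|{\rm tr}\,\Sigma_\nu|. \tag{11}
$$

The law of $(\nu,\Xi)$ is symmetric under a change of sign. These symmetrized bounds therefore apply in (9), with or without the weight $|\Xi|$.

**The result.** By (4) and (7),

$$
K\equiv\frac1{8\pi^2}\int_V\max(1,r_1^2/2)=\frac14\int r_0\max\!\left(\frac1{r_1},\frac{r_1}2\right)\omega\,d^2\zeta\;\le\;\max(\gamma,\gamma^2/2).
$$

Equations (9) and (10) bound the density of $Y$ by $2Kt^3e^{-t^2/2}$. Including the weight $|\Xi|$ multiplies this bound by at most $\sqrt{2/\pi}$. Letting $\delta\to0$ in (8), we find for every $\rho>0$

$$
\boxed{P(\rho_{\rm phys}>\rho)\le K\left(\sqrt{2\pi}\,\rho^3+2\rho^2+4\right)e^{-\rho^2/2}.} \tag{12}
$$

This proves (1). The constant $K$ may also be evaluated for an individual template.

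**Sharpness.** We use the following standard result [11, 12]. If $W$ is a compact smooth $k$-dimensional submanifold of a unit sphere, without boundary, and $Z$ is standard normal, then as $\rho\to\infty$

$$
P\Big(\max_{h\in W}h\cdot Z>\rho\Big)\sim\frac{{\rm vol}(W)}{(2\pi)^{(k+1)/2}}\,\rho^{k-1}e^{-\rho^2/2}. \tag{13}
$$

Take $\epsilon=1$ and $N=0$. With equal noise spectra, $N=0$ holds in the idealized case where the orbital axis is distributed uniformly around a great circle. The unit signals then form $W=(S^1\times V)/\pm$, with $k=4$ and volume $8\pi^3$. Equation (13) gives $\sqrt{2\pi}\,\rho^3e^{-\rho^2/2}$, which is the leading term of (12).

### 3.2 A bound for arbitrary networks

The bound (1) weakens as $\epsilon\to0$, so for poorly balanced networks we use (11). This requires bounds on the volume of $V$ and on the integral of $H=|{\rm tr}\,{\rm II}|$, which is the standard deviation of ${\rm tr}\,\Sigma_\nu$.

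Take independent standard normal vectors $Z_1,\dots,Z_4$, with quartics $a_1,\dots,a_4$ defined by (6). We count solutions of polynomial equations by treating $\zeta$ and $\bar\zeta$ as independent variables. By Bézout's theorem, curves of bidegrees $(j,j)$ and $(l,l)$ with no common component meet in $2jl$ points, counted with multiplicity. Properties that hold for generic complex coefficients hold almost surely for our Gaussian ones.

**Volume.** By Crofton's formula, the mean number of points of $V$ orthogonal to $Z_1,Z_2,Z_3$ is ${\rm vol}(V)/\pi^2$. Each such point satisfies

$$
a_1\bar a_2-\bar a_1a_2=0,\qquad a_1\bar a_3-\bar a_1a_3=0.
$$

These curves have bidegree $(4,4)$. Generically they share no component, because $a_3$ and $\bar a_3$ can be chosen freely at any point.

Of their 32 intersections, 16 pair a zero of $a_1$ with a zero of $\bar a_1$. Almost surely none of these solves the original problem. Each remaining solution gives at most one pair $\pm p$. Hence

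$$
{\rm vol}(V)\le32\pi^2. \tag{14}
$$

**Curvature.** The points of $V$ orthogonal to $Z_1$ and $Z_2$ almost surely form a smooth curve $\Gamma$. Let $e$ be its unit tangent and $\kappa=de/ds+p$ its curvature vector in the sphere. Let $n_\Gamma$ be the number of zeros on $\Gamma$ of

$$
(p\cdot Z_3)(e\cdot Z_4)-(p\cdot Z_4)(e\cdot Z_3).
$$

The derivative of this expression is obtained by replacing $e$ with $\kappa$. Rice's formula then gives $E[n_\Gamma\mid\Gamma]=\pi^{-1}\int_\Gamma|\kappa|\,ds$.

At each zero, some nonzero tangent vector of $\mathcal C$ is orthogonal to all four $Z_j$. The $4\times4$ determinant with rows $(a_j,a_j',\bar a_j,\bar a_j')$ therefore vanishes. It has bidegree at most $(6,6)$, because each $a_ja_l'-a_la_j'$ has degree at most six.

Generically this determinant shares no component with the curve $a_1\bar a_2=\bar a_1a_2$. On that curve its first two rows are independent except at finitely many points, and its last two rows can be chosen freely. There are thus at most 48 values of $\zeta$, and $n_\Gamma\le96$.

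To compute the mean of $n_\Gamma$, let $U$ be the $2\times3$ matrix of components of $Z_1,Z_2$ along $T_pV$. Let $u$ contain their components along the unit vector parallel to ${\rm II}(e,e)$. Write $\kappa={\rm II}(e,e)+\tau$, with $\tau\in T_pV$ and $\tau\perp e$. The conditions $\kappa\cdot Z_1=\kappa\cdot Z_2=0$ give $U\tau=-|{\rm II}(e,e)|\,u$, and so

$$
\sqrt{\det UU^T}\;|\kappa|=|{\rm II}(e,e)|\sqrt{\det(UU^T+uu^T)}.
$$

The last factor is the area spanned by two standard normal vectors in $\mathbb R^4$, and has mean 3. It is independent of $e$, which is uniformly distributed. The Kac–Rice formula for the curve $\Gamma$ now gives

$$
E[n_\Gamma]=\frac3{2\pi^2}\int_V\big\langle|{\rm II}(e,e)|\big\rangle_e,
$$

where the brackets average over unit vectors $e\in T_pV$. Since ${\rm tr}\,{\rm II}=3\langle{\rm II}(e,e)\rangle_e$, we conclude that

$$
\int_VH\le192\pi^2. \tag{15}
$$

**The result.** Insert (11), (14) and (15) into (9), using $E|{\rm tr}\,\Sigma_\nu|=\sqrt{2/\pi}\,H$ and $E|\Xi\,{\rm tr}\,\Sigma_\nu|\le H$. The density of $Y$, without and with the weight $|\Xi|$, is at most

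$$
\left(8t^3+24\sqrt{2/\pi}\,t^2\right)e^{-t^2/2}\qquad\text{and}\qquad\left(8\sqrt{2/\pi}\,t^3+24t^2\right)e^{-t^2/2}.
$$

We also have $\int_\rho^\infty t^2e^{-t^2/2}dt\le(\rho+\sqrt{\pi/2})e^{-\rho^2/2}$. For every template and every network, (8) then yields

$$
\boxed{P(\rho_{\rm phys}>\rho)\le\left[4\sqrt{2\pi}\,\rho^3+(12\pi+8)\rho^2+20\rho+40\right]e^{-\rho^2/2}.} \tag{16}
$$

Both (1) and (16) extend to singular $M$, with the maximum taken over physical templates of nonzero norm. To see this, add independent white noise of small variance to the original components of $A$ and $B$. This makes $M$ nonsingular and does not decrease $\epsilon$. The SNR of each fixed template converges as the variance tends to zero, and Fatou's lemma gives the same bounds.

### 3.3 SNR distribution when a signal is present

A larger template family collects more noise on top of a signal, so thresholds alone do not determine sensitivity. We therefore also bound the detection probability.

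For a physical signal $p_0$ of optimal SNR $\sigma=|p_0|$, the filter output at the true phase is $p_0+Z$. Hence $\rho_{\rm phys}\ge Y(p_0+Z)$.

By Sard's theorem, $t-\Sigma_\nu$ is positive definite at the maximizer for almost every $A$. Near such a point $Y$ is smooth. Differentiating $A=tp+\nu$ shows that its Hessian is $(t-\Sigma_\nu)^{-1}$ on $T_pV$ and zero on the complement.

A diagonal entry of the inverse of a positive matrix is at least the reciprocal of the original entry. From (5) and the Cauchy–Schwarz inequality,

$$
\nabla^2Y\ge\frac1t+\frac{\mu_1}{t\mu_1-b}+\frac{\mu_2}{t\mu_2+b}
\ge\frac1t+\frac{(\sqrt{\mu_1}+\sqrt{\mu_2})^2}{t(\mu_1+\mu_2)}
=\frac{2+1/r_1}{t}.
$$

Put $d=3+1/\gamma$. Then $|\nabla Y|=1$ and $\nabla^2Y\ge(d-1)/Y$ almost everywhere. The second inequality also holds for the distributional Laplacian, because $Y$ is convex.

Now compare $Y$ with a Bessel process $R_s$ of dimension $d$. Let $f$ be smooth, bounded, nondecreasing and constant near zero, and let $v(s,r)=E[f(R_s)\mid R_0=r]$. Then

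$$
v_r\ge0,\qquad 2v_s=v_{rr}+\frac{d-1}{r}v_r .
$$

It follows that $(\tfrac12\nabla^2-\partial_s)\,v(s,Y)\ge0$ as a distribution. Integrating against the heat kernel shows that $E\,v(1-s,Y(p_0+\sqrt s\,Z))$ is nondecreasing for $0\le s\le1$.

Comparing the endpoints gives $Ef(Y(p_0+Z))\ge Ef(R_1)$, where $R_0=Y(p_0)=\sigma$. The variable $R_1^2$ is noncentral $\chi^2$, so for every physical signal

$$
\boxed{P(\rho_{\rm phys}>\rho)\ge P\left(\chi^2_d(\sigma^2)>\rho^2\right),\qquad d=3+1/\gamma.} \tag{17}
$$

In particular, for $\rho\ge7$ every orientation is detected with probability at least one half whenever

$$
\sigma\ge\rho-\frac{d-1.1}{2\rho}. \tag{18}
$$

To check this, write $\chi_d^2(\sigma^2)=(\sigma+g)^2+X$ with $X\sim\chi^2_{d-1}$. The right side of (17) is at least $E\,\Phi(x)$, where $\Phi$ is the normal distribution function and $x=\sigma-\rho+X/2\rho$. At equality in (18),

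$$
Ex=\frac{0.05}{\rho},\qquad Ex_+^3\le\frac{EX^3}{8\rho^3}\le\frac{105}{8\rho^3}.
$$

Since $\Phi(x)\ge\frac12+(x-x_+^3/6)/\sqrt{2\pi}$, we have $E\,\Phi(x)\ge\frac12$ once $\rho^2\ge43.75$.

## 4. Identifying What the Constraints Gain

### 4.1 Comparison at a false alarm probability of $10^{-10}$

Table 1 lists thresholds, together with the optimal SNR $\sigma_{50}$ needed for 50% detection. The entries for $\rho_{\rm phys}$ follow by substitution in (1), (16) and (18), rounded upwards. The other rows use $\chi^2_n$ laws and the usual approximation $\sigma^2+n-1$ for the noncentral median.

**Table 1.** Thresholds and required signal strengths at a FAP of $10^{-10}$.

| Coherent statistic | Threshold | $\sigma_{50}$ |
|---|---|---|
| Physical, $\epsilon=1$ | $\le7.78$ | $\le7.60$ |
| Physical, $\epsilon\ge0.5$ | $\le7.81$ | $\le7.64$ |
| Physical, $\epsilon\ge0.3$ | $\le7.86$ | $\le7.71$ |
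| Physical, $\epsilon\ge0.2$ | $\le7.94$ | $\le7.80$ |
| Physical, any network | $\le8.01$ | $\le7.90$ |
| PTF, as modelled in [4] ($\chi^2_{12}$) | 8.53 | $\approx7.85$ |
| Five free harmonics ($\chi^2_{20}$) | 9.45 | $\approx8.38$ |
| Two free harmonics ($\chi^2_8$) | 7.96 | $\approx7.51^*$ |
| Non-precessing ($\chi^2_4$) | 7.26 | $\approx7.05^*$ |

$^*$ This is the SNR contained in the retained components. The total must be larger. The harmonic rows are coherent versions of the free sums in [7, 8], without the further ranking terms that a pipeline applies.

Harry and Fairhurst measured the cost of precession by the squared threshold relative to the non-precessing search, and found an excess of 38%. That excess is now at most 15% for $\epsilon=1$, and at most 22% for any network. For $\epsilon\ge0.2$, the physical statistic with five harmonics has a lower threshold than the free statistic with only two.

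The more conservative measure is the volume within which half of the signals are detected, which scales as $\sigma_{50}^{-3}$. For $\epsilon=1$, the guaranteed volume exceeds that of the PTF model by about 10%, and that of five free harmonics by about 34%. It also exceeds that of two free harmonics whenever those contain less than about 97% of the signal power.

### 4.2 Comparison with every other statistic

Fix a template and network for which the twenty filters are linearly independent, and let the FAP $\alpha$ tend to zero. The unit physical signals form a smooth manifold $W$ of dimension $k=4$. The PTF templates form one of dimension $k=10$, which contains the first. For either manifold, (13) gives the threshold

$$
\rho_\alpha^2=2\ln\frac1\alpha+(k-1)\ln\left(2\ln\frac1\alpha\right)+2\ln\frac{{\rm vol}(W)}{(2\pi)^{(k+1)/2}}+o(1). \tag{19}
$$

With a signal $\sigma h_0$, write the whitened data as $z=(\sigma+g)h_0+\eta$, where $\eta\perp h_0$. Let $\eta_\parallel$ be the part of $\eta$ tangent to $W$, so that $E|\eta_\parallel|^2=k$. For $h\in W$,

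$$
h\cdot z=\sigma+g+(h-h_0)\cdot\eta-\tfrac12(\sigma+g)|h-h_0|^2. \tag{20}
$$

We may discard the event $|g|>\sqrt\sigma$, whose probability is $o(1/\sigma)$.

**The maximized SNR.** The maximum of (20) is $\sigma+g+j(\sigma+g,\eta)$, where

$$
j(r,\eta)=\max_{h\in W}\left[(h-h_0)\cdot\eta-\tfrac12r|h-h_0|^2\right].
$$

This function is nonincreasing in $r$, satisfies $0\le2rj\le|\eta|^2$, and has $2rj\to|\eta_\parallel|^2$ as $r\to\infty$. Bracket it by its values at $r=\sigma\pm\sqrt\sigma$ and integrate over $g$. For $\rho^2=\sigma^2+x$ with $x$ fixed, dominated convergence gives the detection probability

$$
\frac12+\frac{k-x+o(1)}{2\sqrt{2\pi}\,\sigma},
$$

uniformly in $h_0$. Therefore

$$
\sigma_{50}^2=\rho_\alpha^2-k+o(1). \tag{21}
$$

**An arbitrary test.** Suppose that a test has FAP at most $\alpha$, and detects each signal $\sigma h$, $h\in W$, with probability at least one half. Let $\Lambda$ be the likelihood ratio averaged uniformly over $W$. For any $\Lambda_0>0$, the Neyman–Pearson argument gives

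$$
\tfrac12\le\Lambda_0\alpha+E\,(1-\Lambda_0/\Lambda)_+, \tag{22}
$$

where the expectation is over data containing a uniformly chosen signal. Take

$$
\Lambda_0=\frac{(2\pi)^{k/2}\,e^{(\sigma^2+k)/2}}{\sigma^k\,{\rm vol}(W)}.
$$

By (20), $\ln(\Lambda/\Lambda_0)\le\sigma g+X_\sigma$, where

$$
X_\sigma=\ln\left[\frac{\sigma^k}{(2\pi)^{k/2}}\int_We^{\sigma(h-h_0)\cdot\eta-\sigma(\sigma-\sqrt\sigma)|h-h_0|^2/2}\,dh\right]-\frac k2 .
$$

This variable is independent of $g$, and its absolute value is at most a constant times $1+|\eta|^2$. By Laplace's method it tends to $(|\eta_\parallel|^2-k)/2$, which has mean zero.

Let $\mathcal E$ be an independent exponential variable of unit mean. The expectation in (22) is at most

$$
P(\sigma g+X_\sigma>\mathcal E)+o(1/\sigma)=\frac12-\frac{1+o(1)}{\sqrt{2\pi}\,\sigma}.
$$

Hence $\Lambda_0\alpha\ge(1-o(1))/(\sqrt{2\pi}\,\sigma)$. Comparing with (19), we obtain

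$$
\sigma^2\ge\rho_\alpha^2-k-o(1). \tag{23}
$$

With $k=4$, equations (21) and (23) agree. **No test, including a marginalized likelihood, guarantees 50% detection of all orientations at a squared SNR lower than that needed by $\rho_{\rm phys}$, up to $o(1)$.** With $k=10$, equations (19) and (21) show that the PTF statistic needs a squared SNR larger by $6\ln\ln(1/\alpha)+O(1)$.

## 5. Search Method

The search needs the same filter outputs as [4]. Because $\rho_{\rm phys}\le\rho_{\rm coh}$, the closed-form $\rho_{\rm coh}$ can be used as a screen without losing any trigger. Its square is bounded by a $\chi^2_{20}$ variable, so in Gaussian noise the expected fraction of samples above 7.78 is less than $10^{-5}$. Only these need further work.

For a line of sight $\mathbf n$, choose a physical $p_1$ at unit distance and put $p_2=ip_1$. Form the $2\times2$ matrices

$$
\mathsf M_{ab}=p_a\cdot p_b,\qquad \mathsf K_{ab}=(p_a\cdot A)(p_b\cdot A)+(p_a\cdot B)(p_b\cdot B).
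$$

The squared SNR maximized over distance, phase and polarization is the larger eigenvalue $\lambda_+(\mathsf M^{-1}\mathsf K)$. This is the network form of the statistic in [6]. It remains to maximize over $\mathbf n$.

Let $s^2$ be an upper bound on $|p|^2$ for physical amplitudes at unit distance, and define

$$
q=\rho_{\rm phys}^2|p|^2-(p\cdot A)^2-(p\cdot B)^2.
$$

Then $0\le q\le\rho_{\rm phys}^2s^2$, and $q=0$ at the best orientation. Along a rotation about any fixed axis, $q$ is a trigonometric polynomial of degree four. Bernstein's inequality, applied to $q-\rho_{\rm phys}^2s^2/2$, gives $|q''|\le8\rho_{\rm phys}^2s^2$. A rotation by $\theta$ from the best orientation therefore leaves $q\le4\theta^2\rho_{\rm phys}^2s^2$.

Cover the sphere by cells with centres $\mathbf n_j$ and angular radii $\theta_j$. Applying the last inequality to the cell that contains the best line of sight gives

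$$
\max_j\lambda_+\!\left(\mathsf M_j^{-1}\mathsf K_j\right)\;\le\;\rho_{\rm phys}^2\;\le\;\max_j\lambda_+\!\left((\mathsf M_j-4\theta_j^2s^2\mathbb 1)^{-1}\mathsf K_j\right). \tag{24}
$$

A cell's upper value is taken to be infinite if its shifted matrix is not positive definite. Cells whose upper value is below the current lower bound can be discarded, and the others subdivided. This certifies the global maximum to any accuracy.

The resolution needed does not depend on the template. In the stationary phase approximation, $(|p|^2+|ip|^2)/2$ is proportional to a weighted average of $\cos^8(\iota/2)+\sin^8(\iota/2)$ over the instantaneous inclination $\iota$. That average lies between $1/8$ and $1$, so we may choose $s^2\le(8/\epsilon^2)\min|p|^2$. With cells of radius $\theta$, the relative gap in (24) is then at most $32\theta^2/\epsilon^2$.

## 6. Discussion

We have removed the six unphysical amplitudes from the coherent PTF search, and obtained thresholds and detection probabilities that are guaranteed across a whole template bank. For a non-precessing template, the data see only the combinations $c$ and $c\zeta^4$, and $\rho_{\rm phys}$ reduces to the statistic of [5]. The same statistic can therefore be used for weak and strong precession.

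The derivations use only the covariance structure (2) and the cone $\mathcal C$. They apply equally to two-spin waveforms, provided that these contain only the dominant co-precessing modes and the orbital phase enters as an overall phase.

The results have the following limits.

- As in [4], the FAP refers to one template and one arrival time at a known sky position. A discrete bank is covered by the union bound.
- For networks with $\epsilon$ well below 0.2, our bounds lower the threshold but do not establish a smaller $\sigma_{50}$ than the PTF model at a FAP of $10^{-10}$.
- The optimality in section 4.2 is asymptotic and concerns the worst orientation. For detection averaged over a specified population, the marginalized likelihood approximated in [10] remains optimal.
- All results are analytic and assume Gaussian noise. Application to real data will still require signal consistency tests.
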